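\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Locate}{\mathsf{Locate}}

\begin{document}

\title{A Simple Linear-Time Algorithm for \\ Planarizing Connected Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short randomized algorithm that planarizes a connected geometric
graph with $n$ vertices and $k$ edge crossings in $O(n+k)$ expected time.
This implies the $O(n+k\log^{(c)} n)$ bound of Eppstein, Goodrich, and Strash,
and it gives a randomized solution, for every $k$, to Chazelle's problem on
self-intersecting polygonal chains. Earlier proofs of the weaker bound call on
linear-time polygon triangulation, which we do not need. We build the
trapezoidal decompositions of nested random samples, and we locate each new
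edge by first searching a small region containing the previous answer.
Planar separators ensure that this search seldom fails.
\end{abstract}

\section{Introduction}

In a \emph{geometric graph}, the vertices are distinct points of the plane and
the edges are line segments, each containing no vertex but its two endpoints.
As in~\cite{egs}, the clockwise order of the edges around each vertex is part
of the input. Road networks are a motivating example: they have crossings, at
bridges and tunnels, but not many.

The \emph{planarization} of a geometric graph $G$ is the plane graph $G'$
obtained by making each crossing point a vertex, with the edges again listed
in order around every vertex. We write $n$ and $m$ for the numbers of vertices
and edges of $G$, and $k$ for the number of crossing pairs of edges. Deleting
one edge of each such pair leaves a plane graph, so $m\le 3n+k$, and
\[
N:=m+k=O(n+k).
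\]
Our subject is the time needed to compute $G'$ when $G$ is connected. This
computation is the main step in the following tasks:
\begin{itemize}
\item finding the arrangement of a self-intersecting polygonal chain;
\item finding shortest paths and graph Voronoi diagrams in linear time in
geometric graphs with few crossings.
\end{itemize}
We use the real RAM with random bits. Coordinates are accessed only by testing
the signs of constant-degree polynomials in a constant number of them.

\subsection{Previous Related Work}

The arrangement of $n$ arbitrary segments can be computed in $O(n\log n+k)$
time~\cite{ce,cs}. Chazelle~\cite{chazelle} triangulates a simple polygon in
linear time, and asks whether $O(n+k)$ time suffices for a polygon with $k$
crossings. Random sampling gives $O(n\log^* n)$ expected time for simple
polygons~\cite{ctv,seidel}, and Clarkson, Cole, and Tarjan~\cite{cct} obtain
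$O(n\log^* n+k)$ with crossings. These algorithms have about $\log^* n$
phases, each of which processes the whole polygon. Amato, Goodrich, and
Ramos~\cite{agr} reach linear expected time for simple polygons by a more
involved method.

The main theorem of Eppstein, Goodrich, and Strash~\cite{egs} is that a
connected geometric graph can be planarized in $O(n+k\log^{(c)} n)$ expected
time, where $c$ is any constant and $\log^{(c)}$ is the $c$-fold iterated
logarithm. They run a constant number of phases of~\cite{cct}, convert the
result to a triangulated cutting, and divide the cutting by separators. They
then use Chazelle's algorithm to find the parts that contain crossings, and
sweep those parts. Chan~\cite[Appendix~A]{chan} gives a shorter variant, which
also handles several chains and is the simplest previous proof that we know.
It too relies on Chazelle's algorithm. Chan also obtains a deterministic
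$O(n+kn^{\varepsilon})$ bound, and lists $O(n+k)$ as open. Dallant and
Iacono~\cite{di} have recently simplified Chazelle's algorithm for simple
polygons. Their version has a bottom-up and a top-down stage, supported by
sublinear-time procedures for ray shooting and for finding balanced chords.

\subsection{Our Results}

We show how to planarize a connected geometric graph in $O(n+k)$ expected
time. The proof uses no polygon triangulation, simplicity test, or cutting,
and every geometric subproblem is solved by brute force or binary search. It
needs one standard fact about separators and one about random sampling, and we
include proofs of both.

The idea is as follows. Take the trapezoidal decomposition of a sample of the
edges, and use separators to group its trapezoids into small regions. A tour
of $G$ moves from one region to another only rarely. We never follow the whole
tour through the decomposition, since doing so for every sample would be too
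slow. We merely handle the edges of the next sample \emph{in tour order}. Each
is looked up in the region used last, and if that fails we ask the next
coarser decomposition, which proceeds in the same way. The number of failures
is bounded by the number of times that the tour changes region.

The ingredients are known. Refining nested samples comes
from~\cite{ctv,cct,seidel}, and locating points through a hierarchy of samples,
as in a skip list, is treated by Mulmuley~\cite{mulmuley}. Applying separators
to a decomposition built from a sample, so that few input edges cross between
regions, is the idea of Eppstein, Goodrich, and Strash. Starting from the
previous answer is finger search, studied for point location by Iacono and
Langerman~\cite{il}. Our contribution is to use the separator regions as
fingers, at all levels at once, in place of the traversals of the input.

\section{Separator Decompositions}

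We need only a one-level decomposition of a planar graph into small parts.
Such decompositions go back to Lipton and Tarjan~\cite{lt} and
Frederickson~\cite{frederickson}, and linear-time constructions are due to
Goodrich~\cite{goodrich} and to Aleksandrov and Djidjev~\cite{ad}. The proof
below is the usual one by layers and fundamental cycles, along the lines
of~\cite{ad}. It uses the textbook fact that a planar graph can be embedded,
and edges added to make every face a triangle, in linear time
(see~\cite{lt}). These are combinatorial operations, involving no coordinates.

\begin{lemma}\label{lem:sep}
Given a planar graph with $\nu$ nodes and an integer $t\ge 1$, one can find in
$O(\nu)$ time a set of at most $5\nu/t$ nodes whose removal leaves components
of at most $9t^2$ nodes each.
\end{lemma}

\begin{proof}
We may assume that the graph is connected. Run a breadth-first search,
classify the nodes by depth modulo $t$, and remove the smallest class, which
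has at most $\nu/t$ nodes. It suffices to split each remaining component $K$
with $|K|>t^2$ by removing at most $4|K|/t$ nodes, in $O(|K|)$ time.

Join a new root to the shallowest nodes of $K$. The result is planar, because
the new root either is a leaf or can be obtained by contracting all nodes
shallower than $K$. It has a spanning tree of depth at most $t$. Embed it and
add edges to make all faces triangles. There are fewer than $2|K|$ triangles,
and the duals of the non-tree edges form a spanning tree on them, of maximum
degree three. Process this dual tree bottom-up, cutting off the current
subtree whenever it has at least $t^2$ triangles. This makes
$q\le 2|K|/t^2$ cuts and leaves $q+1$ groups of at most $3t^2$ triangles each.

Let $H$ consist of the root, the $q$ edges whose duals were cut, and the tree
paths from their ends to the root. Remove from $K$ its at most
$2tq\le 4|K|/t$ nodes in $H$. Since $H$ is a tree plus $q$ edges, it has $q+1$
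faces. Each group lies in one face and each face contains a group, so each
face contains exactly one group. A remaining component of $K$ lies inside one
face, and hence has at most $3\cdot 3t^2$ nodes.
\end{proof}

\section{Trapezoidal Decompositions of Nested Samples}

Let $G$ be connected, with $m\ge1$. We assume that no three edges cross at one
point, and that all vertices and crossings have distinct $x$-coordinates.
Symbolic perturbation of the vertices~\cite{em} ensures this at constant cost
per test. It changes neither the crossing pairs nor the clockwise orders, and
it is undone by contracting the zero-length edges of the output.

Fix a box containing $G$ in its interior. The \emph{sites} of a set $Q$ of
edges are its endpoints and crossings. From each site draw two vertical
\emph{walls}, one upward and one downward, as far as the first edge of $Q$ or
the box. The edges and walls cut the box into open trapezoids, possibly
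triangular, which form the \emph{trapezoidal decomposition} $T(Q)$. Each wall
has one trapezoid on either side. With each trapezoid we store its floor and
ceiling edges, the sites on its left and right sides, and its neighbors across
its at most four walls. We store no adjacencies across edges.

Every trapezoid but the leftmost has a site on its left side, and a site with
$d$ edges leaving to the right serves $d+1$ trapezoids in this way. Hence, if
$Q$ has $k_Q$ crossings,
\begin{equation}\label{eq:size}
|T(Q)|\le 1+3|Q|+3k_Q .
\end{equation}

Choose $h$ with $m<2^h\le 2m$. Let $S_0$ be the set of all edges. For
$1\le i<h$, form $S_i$ by keeping each edge of $S_{i-1}$ independently with
probability $1/2$, and let $S_h=\emptyset$. Put $T_i=T(S_i)$. Thus $T_h$ is
the box, and our goal is $T_0$. For $i\ge1$ and $\Delta\in T_i$, let
$a(\Delta)$ be the number of edges of $S_{i-1}$ that meet $\Delta$, and let
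$c(\Delta)$ be the number of edges of $G$ that do. The \emph{weight} of
$\Delta$, used only in the analysis, is
\[
w(\Delta)=\max\{1,\ a(\Delta),\ 2^{-i}c(\Delta)\}.
\]
The \emph{children} of $\Delta$ are the trapezoids of $T_{i-1}$ that meet it.

Suppose that we have $T_i$ and know which edges of $S_{i-1}$ meet each of its
trapezoids. We obtain $T_{i-1}$ in two steps.
\begin{enumerate}
\item Cut each $\Delta\in T_i$ along the edges that meet it, and along the
walls of the new sites inside it or on its floor or ceiling. This gives
$O(w(\Delta)^2)$ trapezoidal pieces, which a naive sweep finds in
$O(w(\Delta)^4)$ time.
\item The pieces form the overlay of $T_{i-1}$ with the walls of $T_i$. The
new edges cut each old wall into intervals, of which only the one touching the
wall's site is a wall of $T_{i-1}$. Each interval has one piece on either
side. Scan each old wall to pair up these pieces. Record the pair at the site
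as neighbors, and glue every other pair together.
\end{enumerate}
The glued pieces form left-to-right runs, which are the trapezoids of
$T_{i-1}$, so the second step takes constant time per piece. This proves the
next lemma.

\begin{lemma}\label{lem:refine}
Each $\Delta\in T_i$ has $O(w(\Delta)^2)$ children. Given $T_i$ and the edges
of $S_{i-1}$ meeting each of its trapezoids, one can construct $T_{i-1}$ and
all the lists of children in time $O(\sum_{\Delta\in T_i}w(\Delta)^4)$.
\end{lemma}

Large weights are exponentially rare. This is a form of the sampling bounds of
Clarkson and Shor~\cite{cs} and Chazelle and Friedman~\cite{cf}, and the proof
is the standard comparison with a thinner sample (see also~\cite{ams}).

\begin{lemma}\label{lem:sample}
For $1\le i\le h$, we have
$\E\sum_{\Delta\in T_i}\exp(w(\Delta)/2)=O(2^{-i}N)$.
\end{lemma}

\begin{proof}
Fix a set $F$ of edges. Let $R$ and $R'$ be samples of $F$ that keep each edge
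independently, with probabilities $p$ and $p/2$, respectively. Consider a
trapezoid $\Delta$ that occurs in the decomposition of some subset of $F$, and
let $f(\Delta)$ be the number of edges of $F$ meeting it. Say that
$Q\subseteq F$ \emph{supports} $\Delta$ if the floor and ceiling of $\Delta$
lie on edges of $Q$ and each of its two closed vertical sides (possibly a
point) contains a site of $Q$. Sides on the box are exempt.

Then $\Delta\in T(Q)$ if and only if $Q$ supports $\Delta$ and no edge of $Q$
meets $\Delta$. Necessity is clear. Conversely, a wall through $\Delta$ would
start at a site inside $\Delta$ or at a crossing interior to its floor or
ceiling, and either would bring an edge into $\Delta$. Also, the walls of the
supporting sites cover the vertical sides, since an edge that stopped one of
them early would enter $\Delta$.

Let $\sigma(p)$ be the probability that the edges of $R$ avoiding $\Delta$
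support it. By independence,
\[
\Pr[\Delta\in T(R)]=\sigma(p)\,(1-p)^{f(\Delta)} .
\]
Support is witnessed by at most six edges, and these all survive a further
halving with probability at least $1/64$. So $\sigma(p)\le64\,\sigma(p/2)$.
Moreover, $1-p\le(1-p/2)^2\le(1-p/2)\exp(-p/2)$. It follows that
$\exp(pf(\Delta)/2)\Pr[\Delta\in T(R)]\le 64\Pr[\Delta\in T(R')]$, and
summing over $\Delta$ gives
\[
\E\sum_{\Delta\in T(R)}\exp(pf(\Delta)/2)\le 64\,\E|T(R')| .
\]

For $i<h$, take $F=S_0$ and $p=2^{-i}$. By~(\ref{eq:size}) and $2^i\le2m$,
\[
\E\sum_{\Delta\in T_i}\exp(2^{-i}c(\Delta)/2)=O(2^{-i}N).
\]
For $a(\Delta)$ we use a still thinner sample. Condition on $F=S_{i-1}$, take
$R=S_i$, and let $R''$ keep each edge of $F$ with probability $1/8$. As above,
$\sigma(1/2)\le4^6\sigma(1/8)$. Since $\exp(1/2)/2<7/8$, we get
$\exp(f(\Delta)/2)\Pr[\Delta\in T(R)]\le4^6\Pr[\Delta\in T(R'')]$.
Unconditionally, $R''$ keeps each edge of $G$ independently with probability
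$2^{-i-2}$, so
\[
\E\sum_{\Delta\in T_i}\exp(a(\Delta)/2)\le4^6\,\E|T(R'')|=O(2^{-i}N).
\]
These two bounds prove the lemma for $i<h$. For $i=h$ there is one trapezoid.
It has $2^{-h}c(\Delta)<1$, and $a(\Delta)=|S_{h-1}|$ is binomial with mean
less than~$2$. The expectation is therefore $O(1)=O(2^{-h}N)$.
\end{proof}

In particular,
\begin{equation}\label{eq:moment}
\E|T_i|\le\E\sum_{\Delta\in T_i}w(\Delta)^4=O(2^{-i}N).
\end{equation}
Call $\Delta\in T_i$ \emph{heavy} if $w(\Delta)>i$, and \emph{light}
otherwise. We always have $c(\Delta)\le2^iw(\Delta)$, and for $w>i$ we have
$w^5=O(\exp(w/4))=O(2^{-i/4}\exp(w/2))$. So Lemma~\ref{lem:sample} also gives
\begin{equation}\label{eq:heavy}
\E\sum_{\text{heavy }\Delta\in T_i}c(\Delta)\,w(\Delta)^4=O(2^{-i/4}N).
\end{equation}

\section{Point Location Along a Tour}\label{sec:locate}

To apply Lemma~\ref{lem:refine}, we must find the trapezoids met by each new
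edge. We do this by point-location queries, asked in the order of a tour
of~$G$.

Take a spanning tree of $G$. Detach each non-tree edge from one of its
endpoints, and let it end at a new leaf placed at the same point. This turns
$G$ into a tree with the same $m$ segments as edges. The \emph{tour} walks
once around this tree, always leaving a node by the edge that follows the
arriving edge in clockwise order. It traverses each edge twice, and it can be
listed in $O(m)$ time.

Next, for $1\le j\le h$, we group the trapezoids of $T_j$. Adjacency across
walls defines a planar graph on them. Apply Lemma~\ref{lem:sep} to this graph
with $t=2^{\lceil j/4\rceil}$, obtaining a separator $X_j$ with
\begin{equation}\label{eq:sep}
|X_j|\le5\cdot2^{-j/4}\,|T_j| .
\end{equation}
The \emph{regions} of level $j$ are the components left by removing $X_j$,
together with the individual trapezoids of $X_j$. Each has $O(2^{j/2})$
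trapezoids.

We search a region by the slab method~\cite{dl}. If it has $r$ trapezoids,
draw the at most $2r$ vertical lines through their sides, and in each slab
sort from bottom to top the trapezoids of the region that span it. This takes
$O(r^2j)$ time. Two binary searches then find the trapezoid of the region
containing a given point, or report that there is none, in $O(j)$ time.
Preparing all the regions of level $j$ takes time
\begin{equation}\label{eq:prep}
O(j\,2^{j/2}\,|T_j|).
\end{equation}

A \emph{query} $q$ at level $j$ is given by a point on a directed edge
$e\notin S_j$ of the tour, other than its head, and stands for the point of
$e$ infinitesimally beyond it. Thus ties in comparisons are broken by the
direction of $e$, and $q$ lies in exactly one trapezoid of $T_j$. Each level
keeps a \emph{current region}, initially arbitrary, and answers queries as
follows.

\begin{quote}
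$\Locate(j,q)$:
\begin{enumerate}
\item Search the current region of level $j$. If one of its trapezoids
contains $q$, return it.
\item Otherwise there is a \emph{miss} at level $j$. Let
$\Delta=\Locate(j+1,q)$, and scan the children of $\Delta$ for the one
containing $q$. Make that child's region current at level $j$, and return the
child.
\end{enumerate}
\end{quote}
Level $h$ never misses, since its only trapezoid is the box. By downward
induction on $j$, the answer is always correct. The following lemma is the key
to the running time.

\begin{lemma}\label{lem:miss}
For $1\le j<h$ there is a random variable $B_j$, with
$\E B_j=O(j\,2^{-j/4}N)$, such that every sequence of level-$j$ queries asked
in tour order causes at most $B_j$ misses at level $j$.
\end{lemma}

\begin{proof}
Imagine following the entire tour, skipping the edges of $S_j$, and writing
down for each other directed edge the trapezoids of $T_j$ through which it
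passes, in order. By convexity, each $\Delta$ appears $2c(\Delta)$ times in
the resulting list. A \emph{change} is a pair of consecutive entries in
different regions. Let $B_j$ be one more than the number of changes.

Queries in tour order move forward through this list, and after each query the
current region is that of its answer. So if a query other than the first
misses, there is a change between it and the preceding query. There are
therefore at most $B_j$ misses.

To bound $\E B_j$, consider the four ways in which one entry can follow
another.
\begin{itemize}
\item \emph{The tour skips edges of $S_j$.} This happens at most $2|S_j|$
times, and $\E|S_j|=2^{-j}m$.

\item \emph{The tour crosses an edge of $S_j$.} The tour passes four times
through each crossing of $G$, and each time the edge being crossed is in $S_j$
with probability $2^{-j}$. The expected count is at most $4\cdot2^{-j}k$.

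\item \emph{The tour turns at a vertex $v$, between two edges not in $S_j$.}
At a leaf of the tree it returns along the same edge, and the trapezoid stays
the same. The other turns at $v$ sweep disjoint angles. Such a turn leads to a
different trapezoid only if its angle contains an edge of $S_j$ or a wall
incident to $v$. If $v$ has $d$ incident edges in $S_j$, it has at most $3d$
such edges and walls. This gives at most $6|S_j|$ changes in total.

\item \emph{The tour crosses a wall.} The two trapezoids are adjacent, so this
is a change only if one of them is in $X_j$. This gives at most
$4\sum_{\Delta\in X_j}c(\Delta)$ changes.
\end{itemize}
The first three cases and the added one contribute $O(2^{-j}N)$ to $\E B_j$.
For the last case, a light trapezoid has $c(\Delta)\le j2^j$, so
\[
\sum_{\Delta\in X_j}c(\Delta)\ \le\ j\,2^j\,|X_j|
+\sum_{\text{heavy }\Delta\in T_j}c(\Delta).
\]
By (\ref{eq:moment}), (\ref{eq:heavy}), and~(\ref{eq:sep}), this has
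expectation $O(j\,2^{-j/4}N)$.
\end{proof}

\section{Planarization}

We can now give the whole algorithm. Compute the tour, and order and direct
the edges according to their first traversals. Draw the samples, keeping each
in this order. All of this takes $O(m)$ expected time. Then, starting with the
box $T_h$, perform the following \emph{round} for $i=h,h-1,\dots,1$.
\begin{enumerate}
\item Prepare the regions of level $i$, as in Section~\ref{sec:locate}.
\item Trace the edges $e\in S_{i-1}\setminus S_i$ through $T_i$, in order. To
trace $e$, call $\Locate(i,\cdot)$ at its tail, and record that $e$ meets the
trapezoid returned. Repeat from the point where $e$ leaves that trapezoid,
until the head of $e$ is reached.
\item Construct $T_{i-1}$ and the lists of children, by
Lemma~\ref{lem:refine}.
\end{enumerate}

We first bound the time spent outside of misses. Step~1 takes
$O(i\,2^{i/2}|T_i|)$ time, by~(\ref{eq:prep}). Step~2 makes
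$\sum_{\Delta\in T_i}a(\Delta)$ calls, each of which searches a region in
$O(i)$ time. Step~3 takes $O(\sum_{\Delta\in T_i}w(\Delta)^4)$ time.
By~(\ref{eq:moment}), the expected total over all rounds is
\[
\sum_{i\ge1}O(i\,2^{-i/2}N)=O(N).
\]

A miss at level $j$ pays for one region search at level $j+1$ and for one scan
of the children of a trapezoid $\Delta\in T_{j+1}$. Any further work is paid
for by a miss at level $j+1$. The search takes $O(j)$ time, and the scan takes
$O(j^2)$ time if $\Delta$ is light. Level $j$ is used only in the $j$ rounds
with $i\le j$, and within each round its queries arrive in tour order. By
Lemma~\ref{lem:miss}, it has at most $jB_j$ misses altogether. Apart from
scans of heavy trapezoids, then, the misses take expected time
\[
\sum_{1\le j<h}O(j^3\,\E B_j)=\sum_{j\ge1}O(j^4\,2^{-j/4}N)=O(N).
\]

Now fix a heavy $\Delta\in T_{j+1}$. Only the $c(\Delta)$ edges meeting
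$\Delta$ can cause its children to be scanned, and each edge is traced just
once in the entire algorithm. An edge meets a child in an interval, so its
level-$j$ queries in that child are consecutive, and only the first of them
can miss. Hence there are $O(c(\Delta)w(\Delta)^2)$ scans for $\Delta$, each
taking $O(w(\Delta)^2)$ time. By~(\ref{eq:heavy}), the scans of all heavy
trapezoids take expected time
\[
\sum_{j\ge1}O(2^{-j/4}N)=O(N).
\]

It remains to read off $G'$ from $T_0$. The trapezoids just above an edge of
$G'$ form a left-to-right sequence, in which consecutive members share a wall
ending on that edge. The sequence begins at a trapezoid whose left site is on
its floor, and ends at the first one whose right site is on its floor.
Following these disjoint sequences lists the edges of $G'$ with their
endpoints. We name each crossing by the indices of its two edges, and use a
radix sort to gather the four edges of $G'$ incident to it. Their clockwise
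order takes constant time to find, and the order at an original vertex is
inherited from $G$. This takes $O(N)$ time and completes the proof of our main
result.

\begin{theorem}\label{thm:main}
There is a Las Vegas algorithm that computes the planarization and the
trapezoidal decomposition of any connected geometric graph with $n$ vertices
and $k$ crossing pairs of edges in $O(n+k)$ expected time.
\end{theorem}

The algorithm does not need to know $k$. The planarization theorem
of~\cite{egs} follows at once.

\begin{corollary}
For every constant $c$, such a graph can be planarized in
$O(n+k\log^{(c)}n)$ expected time.
\end{corollary}

\section{Applications}

We return to the two tasks listed in the introduction.

\subsection{Polygonal Chains}

A polygonal chain, open or closed, is connected and has maximum degree two, so
its clockwise orders are trivial. Theorem~\ref{thm:main} therefore answers
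Chazelle's question when randomization is allowed.

\begin{corollary}
The arrangement and trapezoidal decomposition of a polygonal chain that forms
a geometric graph with $n$ vertices and $k$ crossings can be computed in
$O(n+k)$ expected time.
\end{corollary}

The trapezoidal decomposition of a simple polygon can be converted to a
triangulation in linear time~\cite{fm}. So the case $k=0$ gives another proof
that simple polygons can be triangulated in linear expected time~\cite{agr}.

\subsection{Shortest Paths and Voronoi Diagrams}

Eppstein, Goodrich, and Strash~\cite[Section~6]{egs} show that, given a
planarization of size $O(n)$, a recursive $O(\sqrt n)$-separator decomposition
of $G$ can be found in $O(n)$ time. From this decomposition and the algorithm
of Henzinger {\it et al.}~\cite{hkrs}, they compute single-source shortest
paths and graph Voronoi diagrams, for nonnegative edge weights, in $O(n)$
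time. We leave these reductions as they are. Theorem~\ref{thm:main} supplies
their input in linear expected time whenever $k=O(n)$, where previously
$k=O(n/\log^{(c)}n)$ was required.

\section{Conclusions and Future Work}

Connected geometric graphs can be planarized in $O(n+k)$ expected time by
random sampling, provided that new edges are handled in tour order and each
level remembers one separator region. Connectivity and the clockwise orders
serve only to provide a tour that seldom changes region. We have not tried to
optimize the constants, and those in our analysis are large. Two questions
remain:
\begin{itemize}
\item Is there a deterministic $O(n+k)$-time algorithm? The best bound that we
know for small $k$ is Chan's $O(n+kn^{\varepsilon})$~\cite{chan}.
\item Can a self-adjusting search structure replace the regions, so that
separators appear only in the analysis?
\end{itemize}

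\begin{thebibliography}{99}
\small

\bibitem{ams}
P.~K. Agarwal, J.~Matou\v{s}ek, and O.~Schwarzkopf.
Computing many faces in arrangements of lines and segments.
{\em SIAM J. Comput.}, 27:491--505, 1998.

\bibitem{ad}
L.~Aleksandrov and H.~Djidjev.
Linear algorithms for partitioning embedded graphs of bounded genus.
{\em SIAM J. Discrete Math.}, 9:129--150, 1996.

\bibitem{agr}
N.~M. Amato, M.~T. Goodrich, and E.~A. Ramos.
A randomized algorithm for triangulating a simple polygon in linear time.
{\em Discrete Comput. Geom.}, 26:245--265, 2001.

\bibitem{chan}
T.~M. Chan.
Triangulating a polygon with holes in optimal (deterministic) time.
In {\em Proc. Symposium on Computational Geometry}, LIPIcs 367, article 28,
2026. arXiv:2603.21617.

\bibitem{chazelle}
B.~Chazelle.
Triangulating a simple polygon in linear time.
{\em Discrete Comput. Geom.}, 6:485--524, 1991.

\bibitem{ce}
B.~Chazelle and H.~Edelsbrunner.
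An optimal algorithm for intersecting line segments in the plane.
{\em J. ACM}, 39:1--54, 1992.

\bibitem{cf}
B.~Chazelle and J.~Friedman.
A deterministic view of random sampling and its use in geometry.
{\em Combinatorica}, 10:229--249, 1990.

\bibitem{cct}
K.~L. Clarkson, R.~Cole, and R.~E. Tarjan.
Randomized parallel algorithms for trapezoidal diagrams.
{\em Internat. J. Comput. Geom. Appl.}, 2:117--133, 1992.

\bibitem{cs}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
{\em Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem{ctv}
K.~L. Clarkson, R.~E. Tarjan, and C.~J. Van Wyk.
A fast Las Vegas algorithm for triangulating a simple polygon.
{\em Discrete Comput. Geom.}, 4:423--432, 1989.

\bibitem{di}
J.~Dallant and J.~Iacono.
Simple linear-time polygon triangulation.
arXiv:2612.04591, 2026.

\bibitem{dl}
D.~Dobkin and R.~J. Lipton.
Multidimensional searching problems.
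{\em SIAM J. Comput.}, 5:181--186, 1976.

\bibitem{em}
H.~Edelsbrunner and E.~P. M\"ucke.
Simulation of simplicity: a technique to cope with degenerate cases in
geometric algorithms.
{\em ACM Trans. Graph.}, 9:66--104, 1990.

\bibitem{egs}
D.~Eppstein, M.~T. Goodrich, and D.~Strash.
Linear-time algorithms for geometric graphs with sublinearly many edge
crossings.
{\em SIAM J. Comput.}, 39:3814--3829, 2010. arXiv:0812.0893.

\bibitem{fm}
A.~Fournier and D.~Y. Montuno.
Triangulating simple polygons and equivalent problems.
{\em ACM Trans. Graph.}, 3:153--174, 1984.

\bibitem{frederickson}
G.~N. Frederickson.
Fast algorithms for shortest paths in planar graphs, with applications.
{\em SIAM J. Comput.}, 16:1004--1022, 1987.

\bibitem{goodrich}
M.~T. Goodrich.
Planar separators and parallel polygon triangulation.
{\em J. Comput. Syst. Sci.}, 51:374--389, 1995.

\bibitem{hkrs}
M.~R. Henzinger, P.~Klein, S.~Rao, and S.~Subramanian.
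Faster shortest-path algorithms for planar graphs.
{\em J. Comput. Syst. Sci.}, 55:3--23, 1997.

\bibitem{il}
J.~Iacono and S.~Langerman.
Proximate planar point location.
In {\em Proc. Symposium on Computational Geometry}, pages 220--226, 2003.

\bibitem{lt}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
{\em SIAM J. Appl. Math.}, 36:177--189, 1979.

\bibitem{mulmuley}
K.~Mulmuley.
{\em Computational Geometry: An Introduction Through Randomized Algorithms}.
Prentice Hall, 1994.

\bibitem{seidel}
R.~Seidel.
A simple and fast incremental randomized algorithm for computing trapezoidal
decompositions and for triangulating polygons.
{\em Comput. Geom.}, 1:51--64, 1991.

\end{thebibliography}

\end{document}
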